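\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=32mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Linear repetitivity, pure point diffraction and model sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of the geometry of a linearly repetitive Delone set is determined by pure point diffraction. For substitution Delone sets, pure point diffraction is known to force the Meyer property and a cut and project description. We show that both conclusions fail for linearly repetitive sets, in every dimension. First, there is a linearly repetitive Meyer set with pure point diffraction and continuous eigenfunctions that does not even contain a model set. It comes from a linearly recurrent subshift that is mean equicontinuous but not almost automorphic. Second, there is a linearly repetitive Delone set of finite local complexity with pure point diffraction that is not a Meyer set. It comes from a linearly recurrent subshift that has discrete spectrum and is topologically weakly mixing.
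\end{abstract}
\maketitle

\section{Introduction}

Regular model sets are the standard mathematical description of quasicrystals, and they have pure point diffraction \cite{Hof,Sch}. A basic problem of aperiodic order is to decide when the converse holds. For repetitive Delone sets of finite local complexity there is the following hierarchy:

\medskip
regular model set

$\Rightarrow$ model set with pure point diffraction

$\Rightarrow$ Meyer set with pure point diffraction

$\Rightarrow$ pure point diffraction.
\medskip

Lagarias \cite{L00} asked whether the last implication can be reversed. Baake, Moody, Richard and Sing \cite{BMRS} recorded the conjecture that a pure point diffractive Meyer set with strictly ergodic hull is a model set. For primitive substitution Delone sets both statements are true: Lee and Solomyak \cite{LS} obtained the Meyer property, and Lee \cite{Lee} obtained the structure of an inter model set (see also \cite{BK}).

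Without self-similarity the situation is different. Kellendonk and Sadun \cite{KS} answered the question of Lagarias negatively by means of the scrambled Fibonacci tiling of \cite{FS}. The conjecture is closely tied to the maximal equicontinuous factor \cite{BLM}, and its dynamical form also fails. Indeed, Downarowicz and Glasner \cite{DG} showed that a minimal system can be measurably isomorphic to this factor without being an almost 1-1 extension of it. These constructions do not provide a linear bound on the return times of patterns. One is therefore led to ask, as Lenz does in \cite{Lenz} for the Meyer property, whether pure point diffraction becomes rigid under a geometric restriction.

The natural restriction is \emph{linear repetitivity}. It is the strongest repetitivity condition, up to constants, that an aperiodic set can satisfy. It holds for primitive self-similar sets, and Lagarias and Pleasants \cite{LP} proposed it as a definition of a perfectly ordered quasicrystal. Linearly repetitive sets thus lie between the positive and the negative results above, and to our knowledge neither question has been decided for them.

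In this paper we answer both questions for this class, in the negative and in all dimensions. We construct a linearly recurrent subshift on three letters that is measurably isomorphic to its maximal equicontinuous factor, a rotation of the two-torus, although no point of the torus determines any symbol (Theorem \ref{t.A}). It yields a linearly repetitive Meyer set with pure point diffraction and continuous eigenfunctions that contains no model set, whatever the internal group and the window (Theorem \ref{t.meyer}). Another choice of parameters gives a linearly recurrent subshift that has discrete spectrum and is topologically weakly mixing (Theorem \ref{t.B}). This yields a linearly repetitive Delone set with pure point diffraction that is not Meyer (Theorem \ref{t.nonmeyer}).

\medskip
In summary, even for linearly repetitive Delone sets of finite local complexity we have:

\medskip
pure point diffraction $\not\Rightarrow$ Meyer set;

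Meyer set with pure point diffraction and continuous eigenfunctions $\not\Rightarrow$ model set.
\medskip

The closest earlier work in the linearly recurrent setting is that of Bressaud, Durand and Maass \cite{BDM}. They showed that continuous eigenvalues are governed by a summability condition and measurable ones by a square summability condition, and they deduced that non-continuous eigenfunctions occur. The same gap between a sum and a sum of squares drives our construction. However, we also have to control the whole spectrum, and in the first example all eigenfunctions must remain continuous.

We use five substitutions whose matrices are units of a totally real cubic field. For $T$ consecutive levels one of the two internal directions is left uncontracted. In that direction the position of a supertile then varies by order $\sqrt T$ typically and by order $T$ in the extreme cases. (For the effect of an eigenvalue of modulus one on a single substitution, see \cite{Ad}.) The surrounding levels are arranged so that the typical variation is erased by coincidences, while the extreme one fills up the fibres. The two directions take turns, and each passes on to the other the thickness that it needs. The map to internal space is that of Rauzy \cite{R}, in its $S$-adic form \cite{BST}, and the coincidence argument is a variant of Solomyak's overlap method \cite{So}.

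\medskip
Section 2 collects definitions and the results that we quote. Section 3 constructs the substitutions. In Section 4 we define the subshifts and prove that they have discrete spectrum. Section 5 treats the mean equicontinuous example and Section 6 the weakly mixing one.

\section{Preliminaries}

\subsection{Subshifts}
Let $\A=\{1,2,3\}$, let $S$ be the left shift on $\A^\Z$, and write $[a]$ for the set of points $x$ of a given subshift with $x_0=a$. A subshift is \textbf{linearly recurrent} if there is $C$ such that each of its words of length $n$ occurs in each of its words of length $Cn$. Such a subshift is minimal and uniquely ergodic \cite{Du}.

A minimal system is \textbf{almost automorphic} if some fibre of the map to its maximal equicontinuous factor is a single point. It is \textbf{mean equicontinuous} if for every $\eta>0$ all sufficiently close points $x,y$ satisfy
\[
\limsup_{N\to\infty}\frac1N\sum_{n<N}\operatorname{dist}(S^nx,S^ny)<\eta .
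\]
By \cite{LTY,DG}, a minimal system is mean equicontinuous if and only if it is uniquely ergodic and the map to its maximal equicontinuous factor is a measure-theoretic isomorphism. A minimal system is \textbf{topologically weakly mixing} if and only if all its continuous eigenfunctions are constant.

\subsection{Delone sets}
A set $\Lambda\subset\R^d$ is \textbf{Delone} if it is uniformly discrete and relatively dense. It has \textbf{finite local complexity} if it has finitely many patches of each radius up to translation. It is \textbf{linearly repetitive} if, in addition, every patch of radius $r\ge1$ has a translate in every ball of radius $Cr$. In this case the translation action on the \textbf{hull}, the orbit closure of $\Lambda$, is strictly ergodic \cite{LP}. If this action has discrete spectrum, then $\Lambda$ has pure point diffraction \cite{LMS}.

A Delone set $\Lambda$ is a \textbf{Meyer set} if $\Lambda-\Lambda$ is uniformly discrete. We use the following part of \cite[Theorem 3.1]{L99}. If $\Lambda$ is a Meyer set and $\psi$ is an isomorphism from the group generated by $\Lambda$ onto $\Z^s$, then $\psi|_\Lambda$ is at bounded distance from a linear map $\R^d\to\R^s$.

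Let $H$ be a locally compact abelian group. Let $\mathcal L\subset\R^d\times H$ be a lattice that projects injectively to $\R^d$ and densely to $H$, and let $W\subset H$ be relatively compact with non-empty interior. A translate of $\{s:(s,h)\in\mathcal L,\ h\in W\}$ is called a \textbf{model set}. No condition is imposed on the boundary of $W$.

\subsection{Words and lattice paths}
Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$. The \textbf{height} of $z$ is $h(z)=z_1+z_2+z_3$. An \textbf{edge} is a pair $(z,a)\in\Z^3\times\A$, which leads from $z$ to $z+e_a$. A \textbf{path} is a sequence of consecutive edges, and we regard it as a set.

A finite word $w$ spells a path $\Gamma_w$ that starts at $0$ and ends at the \textbf{abelianization} of $w$. A sequence $x\in\A^\Z$ spells a bi-infinite path $\Gamma_x$ containing $(0,x_0)$. Exactly one edge of $\Gamma_x$ starts at each height.

The matrix $A$ of a substitution $\sigma$ on $\A$ sends $e_a$ to the abelianization of $\sigma(a)$. We let $\sigma$ act on edges, and hence on paths, by
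\[
\sigma(z,a)=Az+\Gamma_{\sigma(a)} .
\]
Then $\sigma\Gamma_x=\Gamma_{\sigma(x)}$ and $\sigma(\Gamma+v)=\sigma\Gamma+Av$.

We need the following recognizability theorem \cite[Theorem 3.1]{BSTY}. If $A$ is invertible, then a non-periodic $x\in\A^\Z$ can be written in at most one way as $x=S^j\sigma(y)$ with $y\in\A^\Z$ and $0\le j<|\sigma(y_0)|$.

\section{Substitutions associated with cubic units}

In this section we construct the five substitutions. We then show that one of them makes nearby paths coincide.

\subsection{The lattice}
The symmetric matrix
\[
M=\begin{pmatrix}1&1&1\\1&2&2\\1&2&3\end{pmatrix}
\]
has the irreducible characteristic polynomial $X^3-6X^2+5X-1$. So its Perron eigenvalue $\vartheta$ generates a totally real cubic field. We denote the other two conjugates of $\xi\in\Q(\vartheta)$ by $\xi^{(1)},\xi^{(2)}$.

Choose a positive left Perron eigenvector $l$ with entries in $\Q(\vartheta)$. For $z\in\R^3$ put
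\[
t(z)=l\cdot z,\qquad z^{(i)}=l^{(i)}\cdot z,\qquad z^*=(z^{(1)},z^{(2)})\in\R^2 .
\]
Then $(t(z),z^*)$ are linear coordinates on $\R^3$. By irreducibility, both $t$ and $z\mapsto z^*$ are injective on $\Z^3$. The kernel of $z\mapsto z^*$ is spanned by the positive right Perron eigenvector $u$, which we normalize by $t(u)=1$. We use the maximum norm on $\R^2$, and we write $t_-$ and $t_+$ for the smallest and the largest of the positive numbers $t(e_a)$.

Let $U$ be the group of totally positive units of $\Z[\vartheta]$. Every $\ep\in U$ is an integer polynomial in $\vartheta$. The same polynomial in $M$ is a matrix $A_\ep\in GL_3(\Z)$, and
\[
t(A_\ep z)=\ep\,t(z),\qquad (A_\ep z)^{(i)}=\ep^{(i)}z^{(i)},\qquad \ep\,\ep^{(1)}\ep^{(2)}=1 .
\]
A \textbf{box} is a product of three closed intervals in the coordinates $t(z),z^{(1)},z^{(2)}$. Its volume is the product of their lengths.

\begin{lem}\label{l.units}
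\begin{itemize}
\item[(i)] There is $V>0$ such that every box of volume at least $V$ meets $\Z^3$.
\item[(ii)] For every $\delta_0>0$ there are $\alpha_1^\pm,\alpha_2^\pm,\rho\in U$ such that, for $i=1,2$,
\[
1<(\alpha_i^+)^{(i)}<2,\qquad \tfrac12<(\alpha_i^-)^{(i)}<1,\qquad (\alpha_i^\pm)^{(3-i)}\le\delta_0,
\]
\[
\rho^{(i)}\le\delta_0,\qquad \tfrac12<\rho^{(1)}/\rho^{(2)}<2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
By Dirichlet's unit theorem, the points $(\log\ep^{(1)},\log\ep^{(2)})$ with $\ep\in U$ form a lattice in $\R^2$. Hence some $A_\ep$ maps a given box of volume $v$ to a box whose sides are all at least a fixed multiple of $v^{1/3}$. This proves (i).

If $\ep^{(1)}=1$, $\ep^{(2)}=1$ or $\ep^{(1)}=\ep^{(2)}$, then $\ep$ is rational, and so $\ep=1$. Thus the lattice has no non-zero point on the two axes or on the diagonal. By Kronecker's theorem it meets every open half-strip parallel to one of these lines, which gives (ii).
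\end{proof}

\subsection{The substitutions}
Choose $\theta\in\R^2$ such that the line $\{y\in\R^3:y^*=\theta\}$ misses the one-skeleton of the tiling of $\R^3$ by unit cubes. The line has the positive direction $u$. So the points $z\in\Z^3$ for which it crosses $z+[0,1]^3$ are the vertices of a bi-infinite path $\Gamma^\circ$, and $z^*$ is bounded along this path.

The edge $(z,a)$ belongs to $\Gamma^\circ$ exactly when the line crosses $z+F_a$, where $F_a=\{y\in[0,1]^3:y_a=1\}$. This means that $z^*$ lies in the non-degenerate parallelogram $\theta-F_a^*$. We fix $c\in(0,1]$ and closed axis-parallel squares $Q_a$ of side $6c$ inside these parallelograms. Then
\begin{equation}\label{e.window}
z\in\Z^3,\ z^*\in Q_a\quad\Longrightarrow\quad (z,a)\in\Gamma^\circ .
\end{equation}

\begin{lem}\label{l.subst}
There is $B\ge1$ with the following property. For every sufficiently large $\ep\in U$ with $\ep^{(1)},\ep^{(2)}\le2$ there is a substitution $\sigma_\ep$ with matrix $A_\ep$ such that, for all $a,b\in\A$:
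\begin{itemize}
\item[(S1)] $\sigma_\ep(b)$ begins and ends with the letter $1$;
\item[(S2)] $|p^*|\le B$ for every vertex $p$ of $\Gamma_{\sigma_\ep(b)}$;
\item[(S3)] if $p\in\Z^3$, $p^*\in Q_a$ and $B\le t(p)\le\ep t(e_b)-B$, then $(p,a)\in\Gamma_{\sigma_\ep(b)}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $y=A_\ep e_b$, so that $|y^*|\le2|e_b^*|$. Every $z\in\R^3$ equals $t(z)u+O(|z^*|)$. Hence there is $B_1$, independent of $\ep$, such that every vertex $v$ of $\Gamma^\circ$ satisfies, coordinatewise,
\[
v\ge e_1\ \text{ if } t(v)\ge B_1,\qquad v\le y-e_1\ \text{ if } t(v)\le t(y)-B_1 .
\]
Let $v_1$ be the first vertex with $t(v_1)\ge B_1$, and let $v_2$ be the last one with $t(v_2)\le t(y)-B_1$. If $\ep$ is large, then $v_1$ precedes $v_2$.

Go from $0$ to $e_1$, then along any path to $v_1$, then along $\Gamma^\circ$ to $v_2$, then along any path to $y-e_1$, and finally to $y$. Let $\sigma_\ep(b)$ be the word spelled in this way. It satisfies (S1). The parts before $v_1$ and after $v_2$ have a bounded number of edges, so (S2) holds for some $B\ge B_1+t_+$ that is independent of $\ep$. Now (S3) follows from \eqref{e.window}.
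\end{proof}

We fix $\delta_0>0$ so small that
\begin{equation}\label{e.delta}
4B\delta_0\le c,\qquad V\delta_0\le c^2t_-,
\end{equation}
and that every $\ep\ge1/(2\delta_0)$ is large enough for Lemma \ref{l.subst} and satisfies
\begin{equation}\label{e.large}
\tfrac12\ep t_--2B\ge\tfrac14\ep t_- .
\end{equation}
In particular $\delta_0\le\frac14$. We also fix five units as in Lemma \ref{l.units}(ii). Each of them is at least $1/(2\delta_0)$, so it has a substitution as in Lemma \ref{l.subst}.

\begin{lem}\label{l.digits}
Let $\ep$ be one of the five units, and let $i\in\{1,2\}$ be such that $\ep^{(3-i)}\le\delta_0$. For all $a,b\in\A$ there are edges $(q_1,a),\dots,(q_N,a)$ of $\Gamma_{\sigma_\ep(b)}$ with
\[
0<q_{j+1}^{(i)}-q_j^{(i)}\le c\,\ep^{(i)}\quad(1\le j<N),\qquad q_N^{(i)}-q_1^{(i)}\ge2c .
\]
In particular, all entries of $A_\ep$ are positive.
\end{lem}

\begin{proof}
Let $J$ be the $i$-th side of $Q_a$, and let $I\subset J$ be a closed interval of length $c\ep^{(i)}\le2c$. Consider the box given by $B\le t(p)\le\ep t(e_b)-B$, $p^*\in Q_a$ and $p^{(i)}\in I$. By \eqref{e.delta} and \eqref{e.large}, its volume is at least
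\[
\tfrac14\ep t_-\cdot c\ep^{(i)}\cdot6c=\frac{3c^2t_-}{2\ep^{(3-i)}}\ge V .
\]
So Lemma \ref{l.units}(i) and (S3) give an edge $(p,a)\in\Gamma_{\sigma_\ep(b)}$ with $p^{(i)}\in I$. Since $J$ has length $6c$, it suffices to list all edges $(p,a)\in\Gamma_{\sigma_\ep(b)}$ with $p^{(i)}\in J$ in increasing order of $p^{(i)}$.
\end{proof}

\subsection{Coincidences}
An edge $f=(z,a)$ occupies the interval $I(f)=[t(z),t(z+e_a))$, and we call $t(e_a)$ its \textbf{length}. The intervals of a bi-infinite path partition $\R$, and the intervals of $\sigma_\ep f$ partition $\ep I(f)$. For a bi-infinite path $\Gamma$ define
\[
d(f,\Gamma)=\max\{|z^*-w^*|:(w,b)\in\Gamma,\ I(w,b)\cap I(f)\ne\emptyset\}.
\]
From now on we write
\[
\delta=\max(\rho^{(1)},\rho^{(2)})\le\delta_0,\qquad \kappa=\frac{t_-}{\rho t_+}\in(0,1).
\]

\begin{lem}\label{l.coinc}
Suppose that $0\le j\le P$ and $\delta^jd(f,\Gamma)\le B$. Then the edges of $\sigma_\rho^Pf$ that do not belong to $\sigma_\rho^P\Gamma$ make up at most a fraction $(1-\kappa)^{P-j}$ of the length of $\sigma_\rho^Pf$.
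\end{lem}

\begin{proof}
Write $\sigma=\sigma_\rho$ and $A=A_\rho$. An edge $g\in\sigma f$ can only overlap edges of $\sigma\Gamma$ whose parent overlaps $f$. Hence (S2) gives $d(g,\sigma\Gamma)\le\delta d(f,\Gamma)+2B$. By iteration, every $g\in\sigma^mf$ with $m\ge j$ satisfies
\[
d(g,\sigma^m\Gamma)\le\delta^md(f,\Gamma)+\frac{2B}{1-\delta}\le4B .
\]

\medskip\noindent
\textbf{Claim:} if $g$ is an edge and $\Gamma'$ is a bi-infinite path with $d(g,\Gamma')\le4B$, then $\sigma g$ and $\sigma\Gamma'$ have an edge in common.

\medskip
Let $g=(z,a)$. The interval $I(g)$ either contains the interval of an edge of $\Gamma'$ or meets at most two such intervals. So there is $g'=(w,b)\in\Gamma'$ for which $I(g)\cap I(g')$ has length at least $t_-/2$. Let $J$ be the closure of $\rho(I(g)\cap I(g'))$, shortened by $B$ at both ends. Let $Q$ be the square of side $4c$ concentric with $Q_1$.

The box given by $t(v)\in J$ and $(v-Az)^*\in Q$ has volume at least $4c^2\rho t_-\ge V$. So it contains some $v\in\Z^3$. Since $|(Az-Aw)^*|\le4B\delta\le c$, both $(v-Az)^*$ and $(v-Aw)^*$ lie in $Q_1$. By (S3), the edge $(v,1)$ belongs to $\sigma g$ and to $\sigma g'$. The claim follows.

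\medskip
The image of a common edge consists of common edges. For $m\ge j$, the claim shows that at least a fraction $\kappa$ of the image of every other edge of $\sigma^mf$ is common. So each further application of $\sigma$ multiplies the non-common fraction by at most $1-\kappa$.
\end{proof}

\section{Linearly recurrent subshifts with discrete spectrum}

In this section we define two sequences of substitutions and show that both generate systems isomorphic to a rotation of the two-torus. The letter $C$ denotes constants that do not depend on the level or the stage, and its value may change.

\subsection{The sequence of units}
Let $Z_0=\{z\in\Z^3:h(z)=0\}$. Since $h(u)>0$, the set $Z_0^*$ is a lattice in $\R^2$. Put $\T=\R^2/Z_0^*$. The set $(\Z^3)^*$ is dense in $\R^2$ by Lemma \ref{l.units}(i), and $\Z^3=Z_0\oplus\Z e_1$. Hence the rotation of $\T$ by $e_1^*$ is minimal. Fix $R\ge1$ such that $[-R,R]^2$ maps onto $\T$, and put $K=2(2B+R)/c$.

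Given a sequence $\ep_0,\ep_1,\dots$ of our five units, we write
\[
\sigma_m=\sigma_{\ep_m},\qquad \sigma_{[m,n)}=\sigma_m\cdots\sigma_{n-1},\qquad E_n=A_{\ep_0}\cdots A_{\ep_{n-1}},
\]
\[
r_n^{(i)}=\ep_0^{(i)}\cdots\ep_{n-1}^{(i)},\qquad \Delta_n=\operatorname{diag}(r_n^{(1)},r_n^{(2)}).
\]
Thus $(E_nz)^*=\Delta_nz^*$. Let $\underline r_n$ and $\overline r_n$ be the smaller and the larger of $r_n^{(1)},r_n^{(2)}$. From now on, the upper index $(i)$ and the lower index of $\alpha_i^\pm$ are read modulo $2$.

\begin{defn}\label{d.seq}
The sequence $(\ep_m)$ is built in stages. \textbf{Stage} $k\ge1$ consists of the levels $n_k\le m<n_{k+1}=n_k+T_k+P_k$, where $n_0=n_1=0$. We distinguish two cases:
\[
\textbf{Case A: }\ \tau_k=Kr_{n_{k-1}}^{(k)},\qquad\qquad \textbf{Case B: }\ \tau_k=k .
\]
In both cases we put $T_k=\lceil\tau_k/r_{n_k}^{(k)}\rceil$.

On the first $T_k$ levels of stage $k$, let $\ep_m=\alpha_k^+$ if $r_m^{(k)}\le r_{n_k}^{(k)}$, and $\ep_m=\alpha_k^-$ otherwise. On the remaining $P_k$ levels let $\ep_m=\rho$. Here $P_k\ge k$ is chosen so large that
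\begin{equation}\label{e.P}
\overline r_{n_{k+1}}\le2^{-k-1}\,\underline r_{n_k}^{\,2}\qquad\text{and}\qquad T_{k+1}\le\delta^{-8P_k/5}.
\end{equation}
\end{defn}

Such a choice is possible. Indeed, $\tau_{k+1}$ does not depend on $P_k$, and $\min_i\rho^{(i)}\ge\delta/2\ge\delta^{3/2}$. So $T_{k+1}=O(\delta^{-3P_k/2})$ as $P_k\to\infty$, with all earlier choices fixed. Note also that $\overline r_{n_k}\le1$ and $\tau_k\le Kk$.

By construction,
\begin{equation}\label{e.neutral}
\tfrac12r_{n_k}^{(k)}\le r_m^{(k)}\le2r_{n_k}^{(k)}\qquad(n_k\le m\le n_k+T_k).
\end{equation}
On the last $P_k$ levels, $r_m^{(k)}$ is multiplied by at most $\frac14$ in each step. The same holds for $r_m^{(k+1)}$ on all levels of stage $k$. Summing over the levels of stage $k$, we obtain
\begin{equation}\label{e.sums}
\tfrac12\tau_k\le\sum_mr_m^{(k)}\le5T_kr_{n_k}^{(k)},\qquad \sum_mr_m^{(k+1)}\le2r_{n_k}^{(k+1)} .
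\end{equation}

\begin{lem}\label{l.scales}
For all $k$ and $i$ we have $\sum_{m\ge n_k}(r_m^{(i)})^2\le CT_k(r_{n_k}^{(i)})^2$. In Case A, moreover, $\sum_m\overline r_m<\infty$.
\end{lem}

\begin{proof}
By \eqref{e.sums}, the sum of $\overline r_m$ over stage $j$ is at most $5\tau_j+7\overline r_{n_j}$. In Case A this is summable in $j$, by \eqref{e.P}.

Throughout stage $j$ we have $r_m^{(i)}\le2r_{n_j}^{(i)}$. So stage $k$ contributes at most $10T_k(r_{n_k}^{(i)})^2$ to the sum of squares. A stage $j>k$ contributes at most
\[
2\overline r_{n_j}(5\tau_j+7)\le24Kj\,2^{-j}\,\underline r_{n_k}^{\,2},
\]
again by \eqref{e.P}. These bounds are summable in $j$.
\end{proof}

\subsection{The subshift and its towers}
Let $X_m$ be the set of sequences all of whose words occur in some $\sigma_{[m,n)}(a)$. Put $X=X_0$.

The following is an instance of Durand's $S$-adic criterion \cite{Du}.

\begin{lem}\label{l.LR}
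Every $X_m$ is linearly recurrent and has no periodic point. Its vector of letter frequencies is proportional to $u$.
\end{lem}

\begin{proof}
We treat $m=0$, as the general case is the same. Since $t(E_ne_a)=\ep_0\cdots\ep_{n-1}t(e_a)$, the lengths of the words $\sigma_{[0,n)}(a)$ and $\sigma_{[0,n+2)}(b)$ are comparable, uniformly in $n,a,b$.

By (S1), a two-letter word of $X_n$ either equals $11$ or occurs in some $\sigma_n(b)$. All matrices are positive, so it occurs in every $\sigma_n\sigma_{n+1}(a)$. Now let $w$ be a word of $X$, and let $n$ be minimal such that all $\sigma_{[0,n)}(a)$ are at least as long as $w$. Then $w$ occurs in the image under $\sigma_{[0,n)}$ of a two-letter word of $X_n$, and hence in every $\sigma_{[0,n+2)}(a)$. So it occurs in every word of $X$ of length $C|w|$.

Finally, $(E_ne_a)^*\to0$, so the frequency vector is proportional to $u$. No non-zero integer vector is proportional to $u$, and therefore there is no periodic point.
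\end{proof}

Let $\mu$ be the invariant measure of $X$. By compactness and recognizability, each $x=x^{[0]}\in X$ determines unique $x^{[m]}\in X_m$ and $j_m$ such that
\[
x^{[m]}=S^{j_m}\sigma_m(x^{[m+1]}),\qquad 0\le j_m<|\sigma_m(a_{m+1})|,\qquad\text{where } a_m=x_0^{[m]} .
\]
They depend continuously on $x$. Let $p_m$ be the abelianization of the first $j_m$ letters of $\sigma_m(a_{m+1})$. Then
\begin{equation}\label{e.address}
(p_m,a_m)\in\Gamma_{\sigma_m(a_{m+1})}\qquad(m\ge0).
\end{equation}

The clopen sets $Y_n(a)=\sigma_{[0,n)}\{y\in X_n:y_0=a\}$ are the bases of the \textbf{towers of level $n$}. Their floors $S^jY_n(a)$, $0\le j<|\sigma_{[0,n)}(a)|$, partition $X$. The floors correspond bijectively to the finite sequences $a_0,p_0,\dots,p_{n-1},a_n$ that satisfy \eqref{e.address}. By compactness, every infinite sequence satisfying \eqref{e.address} comes from a point of $X$.

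Define
\[
z_n(x)=\sum_{m<n}E_mp_m,\qquad \Gamma_x^n=\Gamma_{x^{[n]}}-E_n^{-1}z_n(x),\qquad f_n(x)=(-E_n^{-1}z_n(x),a_n).
\]
From $\Gamma_{x^{[m]}}=\sigma_m\Gamma_{x^{[m+1]}}-p_m$ we get $\Gamma_x=\sigma_{[0,n)}\Gamma_x^n$. Moreover, $f_n(x)$ is the edge of $\Gamma_x^n$ whose image contains $(0,x_0)$. We always have
\begin{equation}\label{e.shift}
\Gamma_{Sx}^n=\Gamma_x^n-E_n^{-1}e_{x_0}.
\end{equation}
If $x$ is not in a top floor of level $n$, then also
\begin{equation}\label{e.shift2}
z_n(Sx)=z_n(x)+e_{x_0},\qquad f_n(Sx)=f_n(x)-E_n^{-1}e_{x_0}.
\end{equation}

\begin{lem}\label{l.var}
For $i=1,2$ and every finitely supported real sequence $(c_m)$,
\[
\operatorname{Var}_\mu\Big(\sum_mc_mp_m^{(i)}\Big)\le C\sum_mc_m^2 .
\]
\end{lem}

\begin{proof}
Let $\mu_m$ be the vector with entries $\mu_m(a)=\mu(Y_m(a))$. Then $\mu_m=A_{\ep_m}\mu_{m+1}$. The entries of our five matrices lie between $1$ and some $N$. So any two entries of $\mu_m$ have ratio at most $N$, and $\mu_{m+1}(b)\ge\eta\mu_m(a)$ for all $a,b$, where $\eta=1/(3N^2)$.

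All floors of a tower have the same measure. Hence, conditionally on $a_0,p_0,\dots,a_m$, each pair $(p_m,a_{m+1})$ allowed by \eqref{e.address} has probability $\mu_{m+1}(a_{m+1})/\mu_m(a_m)$. We thus have a Markov chain in which each transition from $a_m$ to $a_{m+1}$ has probability at least $\eta$. Each transition therefore contracts the oscillation of a function by the factor $1-\eta$. Together with (S2), this gives
\[
|\operatorname{Cov}(p_m^{(i)},p_n^{(i)})|\le2B^2(1-\eta)^{n-m-1}\qquad(m<n),
\]
and the lemma follows.
\end{proof}

By Lemmas \ref{l.scales} and \ref{l.var}, the series
\[
\varphi_n=\sum_{m\ge n}\Delta_m\Big(p_m^*-\int p_m^*\,d\mu\Big)
\]
converge in $L^2(\mu)$, and
\begin{equation}\label{e.typical}
\big\|\Delta_{n_k}^{-1}\varphi_{n_k}\big\|_{L^2(\mu)}\le C\sqrt{T_k}\le C\delta^{-4P_{k-1}/5}\qquad(k\ge2).
\end{equation}
Put $\varphi=\varphi_0$, so that $\varphi=z_n^*-\int z_n^*\,d\mu+\varphi_n$. The measure of the top floors of level $n$ tends to $0$. Hence \eqref{e.shift2} implies
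\begin{equation}\label{e.cocycle}
\varphi(Sx)=\varphi(x)+e_{x_0}^*\qquad\text{for $\mu$-almost every }x .
\end{equation}
Since $e_a-e_1\in Z_0$, the map
\[
\pi:X\to\T,\qquad \pi(x)=\varphi(x)+Z_0^*,
\]
is a measurable factor map onto the rotation by $e_1^*$.

\subsection{Discrete spectrum}

\begin{prop}\label{p.join}
Let $\lambda$ be an $S\times S$-invariant probability measure on $X\times X$ such that $\pi(x)=\pi(y)$ for $\lambda$-almost all $(x,y)$. Then $\lambda$ is concentrated on the diagonal.
\end{prop}

\begin{proof}
Both marginals of $\lambda$ equal $\mu$. For almost every $(x,y)$ there is a unique $w=w(x,y)\in Z_0$ with $w^*=\varphi(y)-\varphi(x)$. By \eqref{e.cocycle},
\begin{equation}\label{e.w}
w(Sx,Sy)=w(x,y)+e_{y_0}-e_{x_0}.
\end{equation}
So, under $S\times S$, the two paths $\Gamma_x$ and $\Gamma_y+w$ are translated by the same vector $-e_{x_0}$. Let
\[
\mathcal N=\{(x,y):(0,x_0)\notin\Gamma_y+w\}.
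\]
The only edge of $\Gamma_y+w$ that starts at height $0$ is $(w,y_0)$. Therefore $x_0=y_0$ outside $\mathcal N$, and it suffices to show that $\lambda(\mathcal N)=0$.

Let $k$ be large, and put $n=n_k$, $P=P_{k-1}$ and $j=\lceil9P/10\rceil$. Define
\[
f=f_n(x),\qquad \Gamma'=\Gamma_y^n+E_n^{-1}w,\qquad \mathcal G_k=\{(x,y):\delta^jd(f,\Gamma')\le B\}.
\]

First we show that $\lambda(\mathcal G_k)\to1$. Consider the edge $f'=f_n(y)+E_n^{-1}w$ of $\Gamma'$. The images under $z\mapsto z^*$ of the initial points of $f'$ and $f$ differ by
\[
\Delta_n^{-1}\big(w-z_n(y)+z_n(x)\big)^*=\Delta_n^{-1}\big(\varphi_n(y)-\varphi_n(x)\big).
\]
The interval $I(f)$ contains $0$, and $I(f')$ contains $t(w)/(\ep_0\cdots\ep_{n-1})$. Outside a set whose measure tends to $0$, the latter number lies in $[-1,1]$. In that case every edge of $\Gamma'$ that overlaps $f$ is a bounded number of steps away from $f'$, and so
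\[
d(f,\Gamma')\le\big|\Delta_n^{-1}(\varphi_n(y)-\varphi_n(x))\big|+C .
\]
By \eqref{e.typical}, the right-hand side has $L^2(\lambda)$-norm at most $C\delta^{-4P/5}$. As $j\ge9P/10$ and $P\to\infty$, Chebyshev's inequality gives $\lambda(\mathcal G_k)\to1$.

Next we estimate $\lambda(\mathcal N\cap\mathcal G_k)$. Suppose that $x$ is not in a top floor of level $n$. By \eqref{e.shift}, \eqref{e.shift2} and \eqref{e.w}, passing from $(x,y)$ to $(Sx,Sy)$ translates $f$ and $\Gamma'$ by the same vector. Hence membership in $\mathcal G_k$ does not change while $x$ climbs its tower.

Let $(x,y)\in\mathcal G_k$, where $x$ lies in the base of a tower of height $H$. The first $H$ edges of $\Gamma_x$ form the path $\sigma_{[0,n)}f$. For $0\le i<H$ we have $(S^ix,S^iy)\in\mathcal N$ exactly when the corresponding edge does not belong to $\Gamma_y+w=\sigma_{[0,n)}\Gamma'$.

Now $\sigma_{[0,n)}=\sigma_{[0,n-P)}\sigma_\rho^P$. The substitution $\sigma_{[0,n-P)}$ multiplies all lengths by the same factor, and it maps common edges to common edges. By Lemma \ref{l.coinc}, the number of $i<H$ with $(S^ix,S^iy)\in\mathcal N$ is therefore at most $(t_+/t_-)(1-\kappa)^{P-j}H$. We integrate over the bases and use the invariance of $\lambda$ to get
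\[
\lambda(\mathcal N\cap\mathcal G_k)\le\frac{t_+}{t_-}(1-\kappa)^{P-j}.
\]
This tends to $0$ as $k\to\infty$, and so $\lambda(\mathcal N)=0$.
\end{proof}

Applying the proposition to the relatively independent self-joining of $\mu$ over $\pi$, we obtain the main result of the section.

\begin{thm}\label{t.discrete}
In both cases, $\pi$ is a measure-theoretic isomorphism from $(X,\mu,S)$ to the rotation of $\T$ by $e_1^*$. In particular, $(X,\mu,S)$ has discrete spectrum.
\end{thm}

\section{Mean equicontinuity without almost automorphy}

Throughout this section we are in Case A. By Lemma \ref{l.scales}, the series defining $\varphi$ converges uniformly. So $\varphi$ and $\pi$ are continuous, and \eqref{e.cocycle} holds everywhere. We first determine the images of the cylinders and then pass to Delone sets.

\subsection{The fibres}

\begin{prop}\label{p.fat}
For every $a\in\A$ we have $\pi([a])=\T$.
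\end{prop}

\begin{proof}
Put
\[
D_0=\{p^*:(p,a)\in\Gamma_{\sigma_0(1)}\},\qquad D_m=\{p^*:(p,1)\in\Gamma_{\sigma_m(1)}\}\quad(m\ge1).
\]
Consider the sequences \eqref{e.address} with $a_0=a$ and $a_m=1$ for all $m\ge1$. They show that $\varphi([a])$ contains a translate of the Minkowski sum $\sum_{m\ge0}\Delta_mD_m$.

We say that $F\subset\R^2$ has \emph{$k$-size} $(v,w)$ if it contains an axis-parallel rectangle with half-side $v$ in direction $(k)$ and half-side $w$ in direction $(k+1)$.

\medskip\noindent
\textbf{Claim:} let $m$ be a level of stage $k$, and let $F$ have $k$-size $(v,w)$ with $v\ge cr_{m+1}^{(k)}$ and $w\ge Br_m^{(k+1)}$. Then $\Delta_mD_m+F$ has $k$-size $\big(v+cr_m^{(k)},\,w-Br_m^{(k+1)}\big)$.

\medskip
Indeed, $\ep_m^{(k+1)}\le\delta_0$, so Lemma \ref{l.digits} provides points $q_1^*,\dots,q_N^*\in D_m$. Translate the rectangle by the vectors $\Delta_mq_j^*$. In direction $(k)$, consecutive translates are at most $cr_{m+1}^{(k)}\le v$ apart, and the first and the last are at least $2cr_m^{(k)}$ apart. In direction $(k+1)$, each translate is moved by at most $Br_m^{(k+1)}$. So their union contains the required rectangle.

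\medskip
Call $F$ \emph{$k$-thick} if it has $k$-size
\[
\big((2B+R)\,r_{n_{k-1}}^{(k)},\ R\,r_{n_k}^{(k+1)}\big).
\]
Suppose that $F$ is $(k+1)$-thick. Exchanging the two directions, we see that it has $k$-size
\[
\big(R\,r_{n_{k+1}}^{(k)},\ (2B+R)\,r_{n_k}^{(k+1)}\big).
\]
Apply the claim for $m=n_{k+1}-1,\dots,n_k$, in this order. Its first hypothesis holds initially because $R\ge c$, and it is reproduced by each step. By \eqref{e.sums}, the second half-side loses at most $2Br_{n_k}^{(k+1)}$ in total, so the second hypothesis holds throughout. Also by \eqref{e.sums}, the first half-side gains at least
\[
\tfrac12c\tau_k=(2B+R)\,r_{n_{k-1}}^{(k)} .
\]
Therefore $F+\sum_{n_k\le m<n_{k+1}}\Delta_mD_m$ is $k$-thick.

Now let $F_k$ be the smallest $k$-thick rectangle centred at $0$. By downward induction, $F_k+\sum_{m<n_k}\Delta_mD_m$ is $1$-thick. It thus contains a translate of $[-R,R]^2$, and so it maps onto $\T$. As $k\to\infty$, both $F_k$ and $\sum_{m\ge n_k}\Delta_mD_m$ shrink to $\{0\}$, the latter by Lemma \ref{l.scales}. Hence $\pi([a])$ is dense in $\T$. Since it is compact, it equals $\T$.
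\end{proof}

\begin{thm}\label{t.A}
In Case A, the linearly recurrent subshift $X$ has the following properties.
\begin{itemize}
\item[(i)] If $\pi(x)=\pi(y)$, then $\{n:x_n\ne y_n\}$ has upper Banach density zero.
\item[(ii)] The map $\pi$ is the maximal equicontinuous factor map, and it is a measure-theoretic isomorphism. So $X$ is mean equicontinuous and all its eigenfunctions are continuous.
\item[(iii)] Every fibre of $\pi$ meets each of $[1]$, $[2]$ and $[3]$. So $X$ is not almost automorphic.
\end{itemize}
\end{thm}

\begin{proof}
Let $\pi(x)=\pi(y)$. Any limit of empirical measures of $(x,y)$, along intervals whose lengths tend to infinity, is invariant and is supported on the closed set $\{(x',y'):\pi(x')=\pi(y')\}$. By Proposition \ref{p.join}, it gives measure zero to the clopen set $\{x_0'\ne y_0'\}$. This proves (i).

In particular, points in the same fibre are proximal, so every equicontinuous factor identifies them. Together with Theorem \ref{t.discrete}, this gives (ii). Statement (iii) is Proposition \ref{p.fat}.
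\end{proof}

\subsection{A Meyer set that contains no model set}
We include the proof of the following standard fact.

\begin{lem}\label{l.bohr}
Let $\Sigma\subset\Z^d$ be a model set in $\R^d$. Then there are $v\in\Z^d$, an element $g$ of a compact abelian group and an open neighbourhood $O$ of $0$ in this group such that $v+(n,0,\dots,0)\in\Sigma$ whenever $ng\in O$.
\end{lem}

\begin{proof}
Let $\Sigma=v_0+\{s:(s,h)\in\mathcal L,\ h\in W\}$. Choose $(s_0,h_0)\in\mathcal L$ with $h_0\in\operatorname{int}W$, and put $v=v_0+s_0\in\Sigma$. In the compact group $(\R^d\times H)/\mathcal L$, let $g$ be the class of $((1,0,\dots,0),0)$ and let $O$ be the image of $(-1,1)^d\times(h_0-\operatorname{int}W)$.

If $ng\in O$, there is $(s,h)\in\mathcal L$ with $s-(n,0,\dots,0)\in(-1,1)^d$ and $h+h_0\in W$. Then $v+s\in\Sigma\subset\Z^d$, which forces $s=(n,0,\dots,0)$.
\end{proof}

\begin{thm}\label{t.meyer}
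For every $d\ge1$ there is a linearly repetitive Meyer set in $\R^d$ that has pure point diffraction, whose hull has discrete spectrum with continuous eigenfunctions, and that contains no model set.
\end{thm}

\begin{proof}
Take $x\in X$ and put
\[
\Lambda=\{4n+x_n:n\in\Z\}\subset\Z .
\]
This set is linearly repetitive because $X$ is linearly recurrent. Every long enough patch of $\Lambda$ meets exactly three residue classes modulo $4$, and the missing class determines the grid $4\Z$. So the hull of $\Lambda$ is conjugate to the suspension of $X$ with constant roof $4$. By Theorem \ref{t.A}(ii), it has discrete spectrum with continuous eigenfunctions.

The Cartesian power $\Lambda^d$ inherits these properties, since its hull is the product of $d$ copies of the hull of $\Lambda$. It is a Meyer set because it is a relatively dense subset of $\Z^d$.

Suppose that $\Lambda^d$ contains a model set. Lemma \ref{l.bohr} gives $v\in\Lambda$, $g$ and $O$ such that $v+n\in\Lambda$ whenever $ng\in O$. As $O$ contains a neighbourhood of $0$ defined by finitely many characters, we may assume that $g$ lies in a finite-dimensional torus. After shifting $x$ we may also assume that $v=x_0$. Considering the multiples of $4$, we find that
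\[
x_n=x_0\qquad\text{whenever }4ng\in O .
\]

By Theorem \ref{t.A}(iii) there is $y\in X$ with $\pi(y)=\pi(x)$ and $y_0\ne x_0$. The product of a uniformly recurrent point with a distal point is uniformly recurrent \cite[Theorem 9.11]{Fu}. Hence the set
\[
\{n:y_n=y_0,\ 4ng\in O\}
\]
has bounded gaps. On this set we have $x_n\ne y_n$, which contradicts Theorem \ref{t.A}(i).
\end{proof}

\begin{rem}
An inter model set, in the sense of \cite{Lee}, contains the model set defined by the interior of its window. So the set in Theorem \ref{t.meyer} is not an inter model set either. Thus Lee's theorem does not extend from substitution sets to linearly repetitive sets, even if continuity of the eigenfunctions is assumed.
\end{rem}

Our example is as far from almost automorphic as possible, and we do not know whether an intermediate behaviour occurs.

\begin{ques}
Let $X$ be a linearly recurrent almost automorphic subshift. Is almost every fibre over its maximal equicontinuous factor a single point?
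\end{ques}

\section{Weak mixing and the Meyer property}

In this section we are in Case B. The typical variations are controlled as before, but now the extreme ones are unbounded.

\begin{lem}\label{l.walk}
Let $k\ge1$, $n=n_k$ and $T=T_k$. There are $y_0,\dots,y_T\in\Z^3$ such that:
\begin{itemize}
\item[(i)] for every $x\in Y_{n+T}(1)$, each $y_j$ is a vertex of $\Gamma_x$, and $S^{h(y_j)}x\in Y_n(1)$;
\item[(ii)] $|(y_{j+1}-y_j)^*|\le4B\overline r_n$ for $0\le j<T$;
\item[(iii)] $(y_T-y_0)^{(k)}\ge ck$ and $|(y_T-y_0)^{(k+1)}|\le4B\overline r_n$.
\end{itemize}
\end{lem}

\begin{proof}
For $n\le m<n+T$, Lemma \ref{l.digits} gives edges $(q_m,1)$ and $(\tilde q_m,1)$ of $\Gamma_{\sigma_m(1)}$ with $(\tilde q_m-q_m)^{(k)}\ge2c$. Put
\[
y_j=\sum_{n\le m<n+j}E_m\tilde q_m+\sum_{n+j\le m<n+T}E_mq_m .
\]
In the decomposition of $\sigma_{[0,n+T)}(1)$ into words $\sigma_{[0,n)}(b)$, the word $\sigma_{[0,n)}(1)$ occurs directly after a prefix with abelianization $y_j$. This is (i). Statements (ii) and (iii) follow from (S2), \eqref{e.neutral}, \eqref{e.sums} and $Tr_n^{(k)}\ge\tau_k=k$.
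\end{proof}

\begin{thm}\label{t.B}
In Case B, the linearly recurrent subshift $X$ has discrete spectrum and is topologically weakly mixing.
\end{thm}

\begin{proof}
The spectrum is discrete by Theorem \ref{t.discrete}. Let $g$ be a continuous eigenfunction with $|g|=1$. By the same theorem, its eigenvalue is $\chi(e_1^*)$ for some character $\chi(v)=\exp(2\pi i\langle\xi,v\rangle)$ of $\R^2$ that is trivial on $Z_0^*$. For $z\in\Z^3$ we have $z-h(z)e_1\in Z_0$, and hence
\[
g(S^{h(z)}x)=\chi(z^*)g(x)\qquad(x\in X).
\]

By (S1), every point of $Y_n(1)$ carries the word $\sigma_{[0,n-1)}(1)$ immediately to the left and to the right of the origin. So the diameter of $Y_n(1)$ tends to $0$. Lemma \ref{l.walk}(i) and the uniform continuity of $g$ now give
\begin{equation}\label{e.cont}
\max_{0\le j\le T_k}\big|\chi\big((y_j-y_0)^*\big)-1\big|\longrightarrow0\qquad(k\to\infty).
\end{equation}

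Suppose that $\xi\ne0$, and let $k\to\infty$ through a parity class for which the coordinate $\xi^{(k)}$ is non-zero. By Lemma \ref{l.walk}(ii) and (iii), the numbers $\langle\xi,(y_j-y_0)^*\rangle$, $0\le j\le T_k$, start at $0$ and move in steps of size $o(1)$. The last of them tends to infinity in absolute value. So one of them is within $o(1)$ of $\pm\frac12$, contrary to \eqref{e.cont}. Hence $\xi=0$, and $g$ is constant.
\end{proof}

\begin{thm}\label{t.nonmeyer}
For every $d\ge1$ there is a linearly repetitive Delone set of finite local complexity in $\R^d$ that has pure point diffraction and is not a Meyer set.
\end{thm}

\begin{proof}
Take $x\in X$ and put
\[
\Lambda=\{t(z):z\text{ is a vertex of }\Gamma_x\}.
\]
Its successive gaps are the numbers $t(e_{x_n})$, and the three values $t(e_a)$ are distinct. So $\Lambda$ is a linearly repetitive Delone set of finite local complexity. Its hull is the suspension of $X$ with roof function $x\mapsto t(e_{x_0})$.

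The linear form $t-h/h(u)$ vanishes on $u$. It therefore equals $z\mapsto\ell(z^*)$ for a linear form $\ell$ on $\R^2$. By \eqref{e.cocycle},
\[
t(e_{x_0})=\frac1{h(u)}+\ell(\varphi(Sx))-\ell(\varphi(x))\qquad\text{almost everywhere}.
\]
Thus the roof is measurably cohomologous to a constant, and the hull is measurably isomorphic to a constant suspension of $(X,\mu,S)$. By Theorem \ref{t.discrete} it has discrete spectrum. Hence $\Lambda$ has pure point diffraction.

The group generated by $\Lambda$ is $t(\Z^3)$, and $t^{-1}$ is an isomorphism from it onto $\Z^3$. Suppose that $\Lambda$ is a Meyer set. By the theorem of Lagarias quoted in Section 2, there is $v\in\R^3$ such that $z-t(z)v$ is bounded on the vertices of $\Gamma_x$. The letter frequencies force $v=u$, so $z^*$ is bounded on these vertices. On the other hand, the orbit of $x$ visits every set $Y_m(1)$. By Lemma \ref{l.walk}(i) and (iii), for every $k$ the path $\Gamma_x$ has two vertices $z,\tilde z$ with $|z^*-\tilde z^*|\ge ck$. This is a contradiction.

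Finally, $\Lambda^d$ is linearly repetitive and its hull has discrete spectrum. It is not a Meyer set, because $\Lambda^d-\Lambda^d=(\Lambda-\Lambda)^d$ is not uniformly discrete.
\end{proof}

\end{document}
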